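\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\NI}{\mathbb{N}\cup\{\infty\}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\up}{{\uparrow}}
\newcommand{\Up}{{\Uparrow}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[Cost monadic logic by typing regular languages]{Cost monadic logic over words:\\ a short proof by typing regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cost monadic logic extends monadic second-order logic so that formulae define functions from words to $\NI$. Colcombet proved that domination is decidable for this logic: one can tell whether a formula is bounded on every set of finite words on which another formula is bounded.

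This paper gives a short and elementary proof of that theorem. We attach to each formula a finite algebra that evaluates regular expressions and tells whether the formula is bounded on the language denoted. Conjunction and universal quantification then require almost no work, and one construction handles both disjunction and existential quantification. Only textbook facts about regular languages are assumed.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{Col13}, the decidability of domination for cost monadic logic over finite words. The proof is an induction on formulae, with the following hypothesis:
\begin{center}
the regular expressions on whose language the formula is bounded\\
are recognised by a finite algebra, and this algebra can be computed.
\end{center}
The hypothesis mentions neither the cost of an individual word nor the size of a bound, so the proof never has to estimate either.

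\subsection{Related works.}
The subject begins with Hashiguchi's theorem that limitedness of distance automata is decidable \cite{Has82}. Leung \cite{Leu88} approached this problem through \emph{stabilisation}, an operation on the idempotents of a finite semigroup that models unbounded repetition. Simon combined stabilisation with his factorisation forests \cite{Sim90,Sim94}, and Kirsten extended the algebraic method to nested counters \cite{Kir05}. Boja\'nczyk and Colcombet introduced two dual models of counter automata \cite{BC06}.

Colcombet unified these results in the theory of regular cost functions \cite{Col09,Col13}. His proof of the theorem evaluates words in stabilisation monoids by means of trees called computations. He shows that computations of bounded height exist, using Green's relations and a case of the factorisation forest theorem. He then shows that their values agree up to a polynomial change of threshold. Finally, he treats each quantifier by its own powerset construction, translating computations in both directions. He notes that the second step could be avoided if only decidability were wanted.

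Other treatments dispense with the explicit changes of threshold by enlarging the set of words. Toru\'nczyk \cite{Tor11} uses profinite words, and Colcombet \cite{Col13b} uses non-standard analysis. In another direction, Boja\'nczyk \cite{Boj15} gives a short reduction of limitedness to the B\"uchi--Landweber theorem on infinite games, and Colcombet and Fijalkow \cite{CF16} develop this link with $\omega$-regular languages. That reduction takes an automaton as input, so it does not by itself handle alternating quantifiers.

The notion of recognition closest to ours is that of Daviaud, Kuperberg and Pin \cite{DKP16}, who view a regular cost function as a recognisable subset of a free stabilisation algebra. Their terms have no union, whereas union is essential here. Finite algebras with a union were used to recognise ordinary languages by Pol\'ak \cite{Pol01}.

\subsection{Survey of the proof.}
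The argument has three ingredients.
\smallskip

\noindent\emph{Typings.}
A typing maps regular languages to a finite set, compatibly with union, concatenation and iteration. It recognises a function if the type of a language determines whether the function is bounded on it. A universally quantified formula is bounded on $W$ exactly when its body is bounded on the set of all annotations of words of $W$. Hence universal quantifiers need no new algebra.
\smallskip

\noindent\emph{Unavoidable profiles.}
An existentially quantified formula is bounded on $W$ exactly when $W$ is covered by projections of finitely many regular languages on which its body is bounded. We therefore record the sets of types that no such finite cover of $W$ can avoid, and prove that this record is again a typing. The product and stabilisation that we use on sets of types are adapted from the construction on ideals in \cite[Section~4.5]{Col13}.
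\smallskip

\noindent\emph{An iteration lemma.}
The only substantial induction is Lemma~\ref{lem:iteration}, which takes the place of factorisation forests and is proved in full. Its scheme is not new. It goes back to Wilke \cite{Wil99}, is close to the local divisor technique \cite{DK16}, and was used by Gastin and Krishna \cite{GK18} to prove an unambiguous version of Simon's theorem.
\smallskip

The contribution of this paper is the choice of the induction hypothesis, together with Theorem~\ref{thm:projection}, which maintains it. We have not found either in the literature.

\subsection{Content of this paper.}
Section~\ref{sec:logic} recalls the logic and states the main result, Theorem~\ref{thm:main}. Section~\ref{sec:algebra} defines typings and proves Theorem~\ref{thm:projection}. Section~\ref{sec:recognition} derives the closure properties and the decision procedure. Section~\ref{sec:conclusion} compares the outcome with \cite{Col13}.

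\section{Logic}\label{sec:logic}

Alphabets are finite, and $\Reg(\A)$ is the set of regular subsets of $\A^*$. We use the following classical facts.
\begin{itemize}
\item $\Reg(\A)$ is generated from the \emph{constants} $\emptyset$, $\{\varepsilon\}$ and $\{a\}$ ($a\in\A$) by union, concatenation and the iteration $L^+=\bigcup_{n\geq1}L^n$ (Kleene's theorem).
\item A language is regular if and only if it is a union of classes of a congruence of finite index. Regular languages are closed under Boolean operations, and under images and inverse images by morphisms.
\item Languages definable in monadic second-order logic are effectively regular \cite{Buc60}.
\end{itemize}

\subsection{Cost monadic logic}
A word is viewed as its ordered set of positions, with one unary predicate per letter. \emph{Cost monadic logic} adds to monadic second-order logic the atoms $|X|\leq N$, where $N$ is a single variable ranging over $\mathbb N$. These atoms may only occur under an even number of negations. After coding positions by singletons and pushing negations inwards, formulae are given by the grammar
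\[
\varphi\ ::=\ \theta\ \mid\ |X|\leq N\ \mid\ \varphi\wedge\varphi\ \mid\ \varphi\vee\varphi\ \mid\ \forall X\,\varphi\ \mid\ \exists X\,\varphi\ ,
\]
where $\theta$ is an ordinary monadic formula whose free variables are set variables.

A word over $\A$ with a valuation of a finite set $F$ of set variables is coded by a word $u$ over $\A\times\{0,1\}^F$. If the free set variables of $\varphi$ lie in $F$, let $\sem\varphi(u)$ be the least $n$ such that $u$ satisfies $\varphi$ with $N=n$, or $\infty$ if there is none. By positivity, $u$ satisfies $\varphi$ with $N=n$ if and only if $\sem\varphi(u)\leq n$.

\subsection{Domination}
Let $f,g:\A^*\to\NI$. The function $f$ is \emph{bounded} on a set if some $n\in\mathbb N$ bounds all its values there. We write $f\preccurlyeq g$, and say that $g$ \emph{dominates} $f$, if $f$ is bounded on every subset of $\A^*$ on which $g$ is bounded.

The \emph{levels} of $f$ are the languages $\{u: f(u)\leq n\}$, for $n\in\mathbb N$. For fixed $n$, the condition $|X|\leq n$ is expressible in monadic logic. This gives our first fact.

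\begin{fact}\label{fact:levels}
The levels of $\sem\varphi$ are regular, for every formula $\varphi$.
\end{fact}

A function is bounded on a set exactly when the set is included in one of its levels. This gives the second.

\begin{fact}\label{fact:regular}
If $g$ has regular levels, then $f\preccurlyeq g$ if and only if $f$ is bounded on every regular language on which $g$ is bounded.
\end{fact}

\subsection{Solving the logic}
Let $\chi_R$ be the function equal to $0$ on the language $R$ and to $\infty$ elsewhere. For a set of letters $C$, let $|u|_C$ be the number of positions of $u$ with a letter in $C$. For a map $h:\A\to\B$, extended letter by letter to words, the \emph{sup-projection} and the \emph{inf-projection} of $f:\A^*\to\NI$ are
\[
f_{\sup,h}(w)=\sup\{f(u):h(u)=w\}\ ,\qquad f_{\inf,h}(w)=\inf\{f(u):h(u)=w\}\ .
\]

The two kinds of atomic formulae in the grammar define functions $\chi_R$, with $R$ regular, and $|\cdot|_C$. Conjunction is interpreted by $\max$ and disjunction by $\min$. The quantifiers $\forall X$ and $\exists X$ are interpreted by the sup- and inf-projection along the map that erases the component~$X$. An induction on formulae, with Fact~\ref{fact:levels}, thus yields the following.

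\begin{fact}\label{fact:scheme}
Domination between cost monadic formulae is decidable, provided that functions with regular levels can be given finite descriptions in such a way that:
\begin{enumerate}[(1)]
\item descriptions of $\chi_R$, for $R$ regular, and of $|\cdot|_C$ can be computed;
\item from descriptions of functions, one can compute descriptions of their maxima, minima, sup-projections and inf-projections;
\item from descriptions of $f$ and $g$, one can decide whether $f\preccurlyeq g$.
\end{enumerate}
\end{fact}

Only the functions generated by (1) and (2) need to have a description. Our descriptions are defined in Section~\ref{sec:recognition}. Item~(1) is Example~\ref{ex:atoms}, item~(2) consists of Propositions~\ref{prop:max}, \ref{prop:sup} and~\ref{prop:inf}, and item~(3) is Proposition~\ref{prop:domination}. Together they prove the main result.

\begin{theorem}[Colcombet \cite{Col13}]\label{thm:main}
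Given an alphabet $\A$ and cost monadic sentences $\varphi,\psi$, one can decide whether $\sem\varphi\preccurlyeq\sem\psi$ over $\A^*$.
\end{theorem}

\section{The algebraic model: typings}\label{sec:algebra}

We define typings, state the one theorem about them that we need, and then prove it. \emph{All languages in this section are regular.}

\subsection{Typings}

\begin{definition}
A \emph{typing} over $\A$ is a map $\tau$ from $\Reg(\A)$ onto a finite set $K$ of \emph{types}, equipped with operations $s\vee t$, $st$ and $s^+$ such that
\[
\tau(L\cup L')=\tau(L)\vee\tau(L')\ ,\qquad \tau(LL')=\tau(L)\tau(L')\ ,\qquad \tau(L^+)=\tau(L)^+\ .
\]
\end{definition}

A typing is presented by the tables of its three operations and the types of the constants. By Kleene's theorem, these data determine $\tau$. If a map satisfies the three equations but is not onto, its image can be computed, as the closure of the types of the constants under the operations. We always restrict to this image without further mention.

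Write $s\leq t$ if $s\vee t=t$. As $\tau$ is onto, every identity between the operations that holds for languages also holds in $K$. So $\leq$ is a partial order in which $\vee$ is the least upper bound, the product is associative, the product and the iteration are monotone, and $s\leq s^+$. Moreover, $L\subseteq L'$ implies $\tau(L)\leq\tau(L')$.

\begin{example}\label{ex:monoid}
If $\mu$ is a morphism from $\A^*$ to a finite monoid $M$, then $L\mapsto\mu(L)$ is a typing. Its operations on subsets of $M$ are the union, the elementwise product, and taking the generated subsemigroup.
\end{example}

\begin{example}\label{ex:count}
Let $C\subseteq\A$. Give the empty language the type $\bot$. Give any other language the type $0$, $1$ or $\infty$, according as the supremum of $|\cdot|_C$ on it is zero, positive and finite, or infinite. This is a typing, ordered by $\bot<0<1<\infty$. The product is the maximum, except that $\bot$ is absorbing. The iteration sends $1$ to $\infty$ and fixes the other types.
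\end{example}

\subsection{Profiles and covers}
For the rest of the section, fix a typing $\tau:\Reg(\A)\to K$ and a map $h:\A\to\B$. The letter $L$ denotes languages over $\A$, and $U,V,W$ denote languages over $\B$.

A \emph{profile} is an upward closed subset of $K$, possibly empty. Write $\up X$ for the upward closure of $X\subseteq K$. Profiles form a finite semigroup under the product
\[
PQ=\up\{st: s\in P,\ t\in Q\}\ ,
\]
which is monotone for inclusion. The \emph{stabilisation} of an idempotent profile $E=EE$ is
\[
E^\sharp=\up\{r\,s^+\,t: r,s,t\in E\}\ .
\]
From $s\leq s^+$ and $EE=E$ we get
\begin{equation}\label{eq:sharp}
E^\sharp\subseteq E\qquad\text{and}\qquad EE^\sharp=E^\sharp=E^\sharp E\ .
\end{equation}
A set $\T$ of profiles is \emph{closed} if it is closed under product and contains $E^\sharp$ for each idempotent $E\in\T$. We write $\langle\T\rangle$ for the least closed set including $\T$, and $\Up\T$ for the set of profiles that include a member of $\T$.

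\begin{definition}
A \emph{cover} of $W$ is a finite family of languages $L_1,\dots,L_k$, with $k\geq0$, such that $W\subseteq h(L_1)\cup\dots\cup h(L_k)$. A profile $P$ is \emph{unavoidable} for $W$ if every cover of $W$ has a member whose type is in $P$. We write $\sigma(W)$ for the set of profiles unavoidable for $W$.
\end{definition}

Clearly $\sigma(W)=\Up\sigma(W)$, and $V\subseteq W$ implies $\sigma(V)\subseteq\sigma(W)$.

\begin{theorem}\label{thm:projection}
We have $\sigma(\emptyset)=\emptyset$ and, for all words $w$ and languages $V,W$ over $\B$,
\begin{align}
\sigma(\{w\})&=\{P:\ \tau(\{u\})\in P\text{ for all }u\in h^{-1}(w)\}\ ,\label{eq:word}\\
\sigma(V\cup W)&=\sigma(V)\cup\sigma(W)\ ,\label{eq:union}\\
\sigma(VW)&=\Up\{PQ:\ P\in\sigma(V),\ Q\in\sigma(W)\}\ ,\label{eq:product}\\
\sigma(W^+)&=\Up\langle\sigma(W)\rangle\ .\label{eq:plus}
\end{align}
In particular, $\sigma$ is a typing over $\B$, and it can be computed from $\tau$ and $h$.
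\end{theorem}

\begin{example}
Let $h$ be the identity on $\{a,b\}$, and let $\tau$ give the pair of types of Example~\ref{ex:count} for $C=\{a\}$ and $C=\{b\}$. Both $a^+\cup b^+$ and $a^+b^+$ have type $(\infty,\infty)$, although $\min(|\cdot|_{\{a\}},|\cdot|_{\{b\}})$ is bounded on the first and not on the second. The typing $\sigma$ separates them. The minimal unavoidable profiles of the first are $\up\{(\infty,0)\}$ and $\up\{(0,\infty)\}$. Their product $\{(\infty,\infty)\}$ is unavoidable for the second only.
\end{example}

Part of the theorem is immediate. The empty family covers $\emptyset$, so $\sigma(\emptyset)=\emptyset$. For \eqref{eq:word}, each singleton $\{u\}$ with $h(u)=w$ covers $\{w\}$ on its own, and every cover of $\{w\}$ has a member that includes such a singleton. For \eqref{eq:union}, one inclusion is monotonicity; for the other, covers of $V$ and of $W$ with no type in $P$ together form such a cover of $V\cup W$.

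It remains to prove \eqref{eq:product} and \eqref{eq:plus}. We treat one inclusion in each of the next two subsections.

\subsection{Pumping in covers: the first half of the proof of Theorem~\ref{thm:projection}}

\begin{lemma}\label{lem:pumping}\leavevmode
\begin{enumerate}[(a)]
\item If $P\in\sigma(V)$ and $Q\in\sigma(W)$, then $PQ\in\sigma(VW)$.
\item If $E\in\sigma(W)$ is idempotent, then $E^\sharp\in\sigma(W^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a cover of $VW$ in case (a), or of $W^+$ in case (b). Take a congruence $\sim$ of finite index on $\A^*$ such that each member of the cover is a union of classes. Write $[u]$ for the class of $u$.

(a) Since $P$ is unavoidable for $V$, the classes whose type is outside $P$ do not cover $V$. So there is $v\in V$ such that $\tau([u])\in P$ whenever $h(u)=v$. Choose $w\in W$ in the same way for~$Q$. Some member $L$ of the cover contains a word $uu'$ with $h(u)=v$ and $h(u')=w$. Then $[u][u']\subseteq L$, so $\tau(L)\geq\tau([u])\tau([u'])$, and $\tau(L)\in PQ$.

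(b) As in (a), choose $w\in W$ such that $\tau([u])\in E$ whenever $h(u)=w$. Let $n$ be the index of $\sim$ plus two. Since $w^n\in W^+$, some member $L$ of the cover contains a word $u_1\cdots u_n$ with $h(u_i)=w$ for all $i$. By the pigeonhole principle, $u_1\cdots u_i\sim u_1\cdots u_j$ for some $1\leq i<j<n$. Therefore
\[
\bigl([u_1]\cdots[u_i]\bigr)\,\bigl([u_{i+1}]\cdots[u_j]\bigr)^+\,\bigl([u_{j+1}]\cdots[u_n]\bigr)\ \subseteq\ [u_1\cdots u_n]\ \subseteq\ L\ .
\]
As $EE=E$, the three languages in parentheses have types $r,s,t$ in $E$. Thus $\tau(L)\geq rs^+t$, and $\tau(L)\in E^\sharp$.
\end{proof}

Item (a) gives the inclusion $\supseteq$ in \eqref{eq:product}. Since $W^+W^+\subseteq W^+$ and $(W^+)^+=W^+$, the lemma also shows that $\sigma(W^+)$ is closed. This set includes $\sigma(W)$, which gives $\supseteq$ in \eqref{eq:plus}.

\subsection{Constructing covers: the second half of the proof of Theorem~\ref{thm:projection}}

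\begin{definition}
A language $W$ \emph{affords} a profile $P$ if for each $s\in P$ there is a language $L$ with $\tau(L)\leq s$ and $W\subseteq h(L)$. For a set $\T$ of profiles, a \emph{$\T$-language} is a finite, possibly empty, union of languages each of which affords a member of $\T$.
\end{definition}

The next lemma relates this notion to unavoidable profiles.

\begin{lemma}\label{lem:duality}\leavevmode
\begin{enumerate}[(a)]
\item Every language $W$ is a $\sigma(W)$-language.
\item If $W$ is a $\T$-language, then $\sigma(W)\subseteq\Up\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each profile $P\notin\sigma(W)$, choose a cover of $W$ with no type in $P$. Let $\C$ be the finite set of all members of these covers. For $w\in W$, put
\[
\C_w=\{L\in\C: w\in h(L)\}\qquad\text{and}\qquad P_w=\up\{\tau(L):L\in\C_w\}\ .
\]
Grouping the words by the value of $\C_w$ splits $W$ into finitely many regular languages, and the one containing $w$ affords $P_w$. Each chosen cover has a member in $\C_w$, hence a member with type in $P_w$. So none of them was chosen for $P_w$, which means that $P_w\in\sigma(W)$.

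(b) Let $W=W_1\cup\dots\cup W_k$, where $W_i$ affords $P_i\in\T$, and let $P\notin\Up\T$. For each $i$, take $s_i\in P_i\setminus P$, and then $L_i$ with $\tau(L_i)\leq s_i$ and $W_i\subseteq h(L_i)$. The languages $L_i$ cover $W$. Their types are outside $P$, because $P$ is upward closed. Hence $P\notin\sigma(W)$.
\end{proof}

We now show that, for closed $\T$, the regular operations preserve $\T$-languages.

\begin{lemma}\label{lem:rules}\leavevmode
\begin{enumerate}[(a)]
\item A finite union of languages that afford $P$ also affords $P$.
\item If $V$ affords $P$ and $W$ affords $Q$, then $VW$ affords $PQ$.
\item If $W$ affords an idempotent $E$, then $W^+$ affords $E^\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), take the union and the concatenation of the witnessing languages. For (c), let $r,s,t\in E$ have witnesses $L_r,L_s,L_t$. The language $L_rL_s^+L_t$ has type at most $rs^+t$, and its image includes $WW^+W$. So $WW^+W$ affords $E^\sharp$. The languages $W$ and $WW$ afford $E$, hence also its subset $E^\sharp$. We conclude by (a).
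\end{proof}

In particular, if $\T$ is closed, then unions and concatenations of $\T$-languages are $\T$-languages. We use this freely below, reading $UV^*$ as $U\cup UV^+$ and $V^*U$ as $U\cup V^+U$.

\begin{lemma}\label{lem:iteration}
If $\T$ is closed and $W$ is a $\T$-language, then $W^+$ is a $\T$-language.
\end{lemma}

\begin{proof}
Write $W=W_1\cup\dots\cup W_k$, where $W_i$ affords $P_i\in\T$. The proof is by induction on $(|\T|,k)$, ordered lexicographically. The case $k=0$ is trivial, so let $k\geq1$. A language that affords a profile affords all smaller ones, so we may assume that each $P_i$ is minimal in $\T$ for inclusion.
\medskip

\noindent\emph{First case: $P_i\T\neq\T$ or $\T P_i\neq\T$ for some $i$.}
By symmetry, assume that $\T'=P_1\T$ is a proper subset of $\T$. The set $\T'$ is closed: we have $\T'\T\subseteq\T'$, and $E^\sharp=EE^\sharp\in\T'\T$ for each idempotent $E\in\T'$, by \eqref{eq:sharp}. Put
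\[
V=W_2\cup\dots\cup W_k\qquad\text{and}\qquad U=W_1V^*\ .
\]
By induction on $k$, the language $V^+$ is a $\T$-language, and hence so are $U$ and $V^*U$. By Lemma~\ref{lem:rules}(b), $UU=W_1(V^*U)$ is a $\T'$-language. As $|\T'|<|\T|$, it follows by induction that $(UU)^+$ is a $\T'$-language, and thus a $\T$-language. Then so are
\[
U^+=(U\cup UU)(UU)^*\qquad\text{and}\qquad W^+=V^+\cup V^*U^+\ .
\]

\noindent\emph{Second case: $P_i\T=\T=\T P_i$ for all $i$.}
Multiplication by $P_i$ on either side permutes the finite set $\T$, so some power of $P_i$ is neutral on both sides. Thus $\T$ is a monoid, and all the $P_i$ lie in its group $G$ of invertible elements. Let $E$ be the neutral element. We have $E^\sharp P_1\in\T$ and $E^\sharp P_1\subseteq EP_1=P_1$. By minimality $E^\sharp P_1=P_1$, and cancelling $P_1$ gives $E^\sharp=E$.

We now follow the construction of McNaughton and Yamada \cite{MY60}. For $x,y\in G$ and $H\subseteq G$, let $W^H_{x,y}$ be the union of all products $W_{i_1}\cdots W_{i_n}$, with $n\geq1$, such that
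\[
xP_{i_1}\cdots P_{i_n}=y\qquad\text{and}\qquad xP_{i_1}\cdots P_{i_m}\in H\quad\text{for all }1\leq m<n\ .
\]
We claim that $W^H_{x,y}$ is regular and affords $x^{-1}y$, and prove this by induction on $|H|$. For $H=\emptyset$, it is the union of those $W_i$ for which $P_i=x^{-1}y$. For $z\in G\setminus H$, cutting a product at the visits to $z$ gives
\[
W^{H\cup\{z\}}_{x,y}=W^H_{x,y}\ \cup\ W^H_{x,z}\,\bigl(W^H_{z,z}\bigr)^*\,W^H_{z,y}\ .
\]
Here $W^H_{z,z}$ affords $E$, so $(W^H_{z,z})^+$ affords $E^\sharp=E$ by Lemma~\ref{lem:rules}(c). By items (a) and (b) of that lemma, the right-hand side affords $x^{-1}y$, which proves the claim. Finally, $W^+=\bigcup_{y\in G}W^G_{E,y}$ is a $\T$-language.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:projection}]
By Lemma~\ref{lem:duality}(a), $V$ is a $\sigma(V)$-language and $W$ is a $\sigma(W)$-language. By Lemma~\ref{lem:rules}(b), $VW$ is a $\{PQ:P\in\sigma(V),\ Q\in\sigma(W)\}$-language. By Lemma~\ref{lem:iteration}, $W^+$ is a $\langle\sigma(W)\rangle$-language. Lemma~\ref{lem:duality}(b) now gives the inclusions $\subseteq$ in \eqref{eq:product} and~\eqref{eq:plus}.
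\end{proof}

\section{Functions recognised by typings}\label{sec:recognition}

This section checks the three conditions of Fact~\ref{fact:scheme}.

\subsection{Recognition and products}

\begin{definition}
A typing $\tau:\Reg(\A)\to K$ \emph{recognises} $f:\A^*\to\NI$ if there is a set $I_f\subseteq K$ such that, for all regular $L$,
\[
f\text{ is bounded on }L\quad\text{if and only if}\quad\tau(L)\in I_f\ .
\]
A \emph{description} of $f$ consists of such a typing and the set $I_f$.
\end{definition}

The set $I_f$ is downward closed. Indeed, if $\tau(L)\leq\tau(L')\in I_f$, then $L\cup L'$ has the same type as $L'$, so $f$ is bounded on $L$.

\begin{example}\label{ex:atoms}
If the morphism $\mu$ recognises the language $R$, then the typing of Example~\ref{ex:monoid} recognises $\chi_R$: this function is bounded on $L$ exactly when $\mu(L)\subseteq\mu(R)$. The typing of Example~\ref{ex:count} recognises $|\cdot|_C$, which is bounded exactly on the languages of type other than $\infty$.
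\end{example}

If $\tau$ and $\tau'$ are typings over $\A$, then so is $L\mapsto(\tau(L),\tau'(L))$, with componentwise operations. Given descriptions of two functions over $\A$, we may therefore assume that they use the same typing.

\begin{proposition}\label{prop:max}
A description of $\max(f,g)$ can be computed from descriptions of $f$ and $g$.
\end{proposition}

\begin{proof}
Use a common typing and the set $I_f\cap I_g$.
\end{proof}

\subsection{Deciding domination}

\begin{proposition}\label{prop:domination}
Given descriptions of $f$ and $g$, where $g$ has regular levels, one can decide whether $f\preccurlyeq g$.
\end{proposition}

\begin{proof}
Use a common typing. Every type is the type of some regular language. So, by Fact~\ref{fact:regular}, $f\preccurlyeq g$ holds if and only if $I_g\subseteq I_f$.
\end{proof}

\subsection{Closure under sup-projection}

\begin{proposition}\label{prop:sup}
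A description of $f_{\sup,h}$ can be computed from a description of $f$ and the map $h:\A\to\B$.
\end{proposition}

\begin{proof}
Let $\tau$ recognise $f$. Since $h$ sends letters to letters, $h^{-1}$ commutes with union, concatenation and iteration, and it sends constants to finite unions of constants. Hence $W\mapsto\tau(h^{-1}(W))$ is a computable typing over $\B$, with the same operations as $\tau$. The function $f_{\sup,h}$ is bounded on $W$ if and only if $f$ is bounded on $h^{-1}(W)$, that is, if and only if $\tau(h^{-1}(W))\in I_f$.
\end{proof}

\subsection{Closure under minimum and inf-projection}

\begin{proposition}\label{prop:inf}
Let $f,g:\A^*\to\NI$ have regular levels, and let $h:\A\to\B$. A description of $m=(\min(f,g))_{\inf,h}$ can be computed from $h$ and descriptions of $f$ and $g$.
\end{proposition}

Taking $h$ to be the identity gives $\min(f,g)$, and taking $g=f$ gives $f_{\inf,h}$.

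\begin{proof}
Let $\tau:\Reg(\A)\to K$ recognise both $f$ and $g$, and let $\sigma$ be the typing of Theorem~\ref{thm:projection}. The set $P=K\setminus(I_f\cup I_g)$ is a profile. It suffices to show that $m$ is bounded on a regular language $W$ if and only if $P\notin\sigma(W)$.

If $m\leq n$ on $W$, then the regular languages $\{u:f(u)\leq n\}$ and $\{u:g(u)\leq n\}$ form a cover of $W$ with no type in $P$. Conversely, suppose that $W$ has a cover with no type in $P$. On each of its finitely many members, $f$ or $g$ is bounded. Any integer above all these bounds is a bound for $m$ on $W$.
\end{proof}

All conditions of Fact~\ref{fact:scheme} hold, and Theorem~\ref{thm:main} is proved.

\section{On the role of stabilisation monoids}\label{sec:conclusion}

Whether a single word has a large cost depends on a threshold. For this reason, the value of a word in a stabilisation monoid is only defined approximately, and \cite{Col13} needs computations and correction functions to control the approximation. Whether a function is bounded on a language is an exact question, and a typing is an ordinary morphism. Our proof therefore has no thresholds, computation trees or correction functions, and it needs no profinite or non-standard words to remove them.

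Two further savings come from evaluating all regular languages. The sup-projection, which takes a powerset construction and two translations of computations in \cite[Section~4.6]{Col13}, becomes a substitution. Also, a failure of domination is witnessed by a level, which is regular, so no separate analysis of witnessing sequences of words is needed. Stabilisation remains only as an auxiliary operation on profiles. The combinatorics is confined to Lemmas~\ref{lem:pumping} and~\ref{lem:iteration}, which use neither Green's relations nor Ramsey's theorem.

The longer development in \cite{Col13} does establish more than Theorem~\ref{thm:main}. It gives a semantics to every stabilisation monoid, and it shows that the corrections involved are polynomial. We do not reprove these results. Nor do we improve the algorithm: Theorem~\ref{thm:projection} may cost two exponentials for each disjunction or existential quantifier. The problem is non-elementary in any case, since it contains validity for monadic second-order logic over words.

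\end{document}
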